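\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\sieg}{\mathfrak h}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Convex cocompact subgroups of the genus-2\\ Lagrangian mapping class group}
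\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a closed surface of genus 2. We prove that a finitely generated, purely pseudo-Anosov subgroup of $\Mod(S)$ is convex cocompact and virtually free whenever it preserves a Lagrangian subspace of $H_1(S;\Q)$. This extends theorems of Tshishiku for the Goeritz group and of Chesser--Leininger for the handlebody group. The stabilizer $\ca L$ of a Lagrangian is not finitely generated and preserves no handlebody, so we work with period matrices instead of disks. We (1) give a criterion for convex cocompactness in terms of actions on trees, valid in every genus, and (2) use Siegel space to construct a hierarchy of such actions for each finitely generated subgroup of $\ca L$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a genus-2 Heegaard surface in $S^3$, bounding handlebodies $V$ and $\wh V$. The kernel $L$ of $H_1(S;\Q)\to H_1(V;\Q)$ is a \emph{Lagrangian}, that is, a 2-dimensional subspace on which the intersection form vanishes. We obtain subgroups
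\[\mathbb G<\ca H<\ca L<\Mod(S).\]
The \emph{Goeritz group} $\mathbb G$ consists of the mapping classes that extend over $V$ and $\wh V$, the \emph{handlebody group} $\ca H$ of those that extend over $V$, and the \emph{Lagrangian mapping class group} $\ca L$ of those that preserve $L$. A subgroup of $\Mod(S)$ is \emph{purely pseudo-Anosov} if each of its infinite-order elements is pseudo-Anosov.

\begin{mainthm}[Convex cocompactness from an invariant Lagrangian]\label{thm:main}
Let $S$ be a closed surface of genus $2$, and let $G<\Mod(S)$ be finitely generated and purely pseudo-Anosov. If $G$ preserves a Lagrangian subspace of $H_1(S;\Q)$, then $G$ is convex cocompact and virtually free.
\end{mainthm}

All Lagrangians lie in one $\Mod(S)$-orbit, so this is a theorem about subgroups of $\ca L$.

The question of which finitely generated, purely pseudo-Anosov groups are convex cocompact goes back to Farb--Mosher \cite[Question 1.5]{FMo}. There are positive results inside point-pushing groups \cite{KLS}, fibered 3-manifold groups \cite{DKL,LR}, and certain right-angled Artin groups \cite{KMT}. Tshishiku \cite{Tsh} proved convex cocompactness for $G<\mathbb G$. Chesser--Leininger \cite{CL} extended this to $G<\ca H$, and their theorem is the closest predecessor of ours.

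Theorem \ref{thm:main} replaces the invariant handlebody by a condition on homology alone. The group $\ca L$ is much larger than $\ca H$. It is the full preimage of a maximal parabolic subgroup of $\Sp_4(\Z)$, so it contains the group generated by $\ca H$ and the Torelli group. Unlike $\mathbb G$ and $\ca H$, it is not finitely generated (Remark \ref{rmk:infinite}). See \cite{Sak} for background on Lagrangian mapping class groups.

\paragraph{Hyperbolic extensions.} A subgroup $G<\Mod(S)$ determines an extension
\[1\to\pi_1(S)\to\wt G\to G\to1.\]
For $G<\ca L$, the obvious obstruction to hyperbolicity of $\wt G$ is the only one.

\begin{cor}[Hyperbolicity criterion]
Let $G<\ca L$ be finitely generated. Then $\wt G$ is Gromov hyperbolic if and only if it does not contain $\Z^2$.
\end{cor}

\begin{proof}
Hyperbolic groups do not contain $\Z^2$. If $G$ has a reducible element of infinite order, then a power of it has a lift that commutes with a nontrivial element of $\pi_1(S)$, so $\Z^2<\wt G$. Otherwise $G$ is convex cocompact by Theorem \ref{thm:main}, and $\wt G$ is hyperbolic by \cite{FMo,Ham}.
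\end{proof}

\paragraph{Techniques.} We deduce Theorem \ref{thm:main} from two results about actions on trees. Fix a finite symmetric generating set $\Sigma$ of $\Mod(S)$.

\begin{defn}[Admissible trees]\label{def:admissible}
Suppose that $\Lambda<\Mod(S)$ acts on a simplicial tree $T$, and that each unoriented edge $e$ is assigned a nonempty multicurve $c(e)$, equivariantly. A subtree is \emph{small} if some curve has zero intersection number with $c(e)$ for all of its edges $e$. We call $T$ \emph{admissible} if there are a $\Lambda$-equivariant map $\Phi$ from $\Mod(S)$ to the vertices of $T$ and a constant $K$ with the following property: for all $f\in\Mod(S)$ and $s\in\Sigma$, the edges of the geodesic $[\Phi(f),\Phi(fs)]$ are covered by at most $K$ small subtrees.
\end{defn}

A single edge is small, and a tree that is admissible for $\Lambda$ is admissible for every subgroup of $\Lambda$.

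\begin{mainthm}[Tree criterion]\label{thm:criterion}
Let $S$ be a closed surface of any genus $\ge2$. Let $G<\Mod(S)$ be finitely generated, torsion free and purely pseudo-Anosov, and let $T$ be an admissible tree for $G$. If every finitely generated subgroup of $G$ that fixes a vertex of $T$ is convex cocompact, then $G$ is convex cocompact.
\end{mainthm}

In \S\ref{sec:exhaustion} we define, for each integer $n\ge0$, a family of subgroups of $\ca L$, said to have \emph{depth $n$}.

\begin{mainthm}[Trees for $\ca L$]\label{thm:trees}
Let $S$ have genus $2$.
\begin{enumerate}
\item[(i)] Every finitely generated subgroup of $\ca L$ lies in a subgroup of some depth $n$.
\item[(ii)] Every subgroup of depth $n$ has an admissible tree. Its vertex stabilizers are virtually $\Z^3$ if $n=0$, and lie in subgroups of depth $n-1$ if $n\ge1$.
\end{enumerate}
\end{mainthm}

\begin{rmk}[Relation to earlier work]
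Chesser--Leininger cone off subtrees of a tree of meridian pants decompositions, due to Hamenst\"adt--Hensel \cite{HH}. They show that the minimal subtree of $G$ meets these subtrees in bounded sets, and they finish with the theorem of Bestvina--Bromberg--Kent--Leininger \cite{BBKL}. Theorem \ref{thm:criterion} follows this outline, with the addition that $G$ may have infinite vertex stabilizers. To compare distances with those in $\Mod(S)$, both \cite{Tsh} and \cite{CL} use a distance formula for a complex of disks. Here that comparison comes from Theorem \ref{thm:trees}. The idea of exhausting Siegel space and recording how the locus of products of elliptic curves enters is due to Mess \cite{Mess}.
\end{rmk}

\begin{rmk}[What is not proved]
We do not decide whether the homological hypothesis in Theorem \ref{thm:main} can be removed, or replaced by the existence of an invariant line. Our proof also gives nothing for Goeritz groups of genus $\ge3$, where the period map is no longer a covering of an open subset of Siegel space.
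\end{rmk}

\paragraph{About the proof of Theorem \ref{thm:trees}.} Teichm\"uller space covers the complement of a family of disjoint divisors in the Siegel space of matrices $X+iY$. The function $\det Y$ is $\ca L$-invariant, and the subgroups of depth $n$ are stabilizers of components of its superlevel sets. Each divisor has a \emph{degree} relative to $L$. For fixed $Y$, the divisors of positive degree cut out round circles in parallel planes of the 3-dimensional space of matrices $X$, and circles of higher degree are smaller. Once the divisors of degree $>n$ are filled in, the flat disks spanned by the circles of degree $n$ sweep out disjoint walls. The tree is dual to the lifts of these walls. All of Teichm\"uller space maps to the filled space, which gives $\Phi$. A single generator of $\Mod(S)$ may cross many walls, but only near a cusp of $\GL_2(\Z)$. There the walls it crosses fall into boundedly many families, each fixed by a unipotent element.

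\section{Background and auxiliary results}

This section lists the results that we quote and proves two lemmas of coarse geometry. The genus is arbitrary until \S\ref{sec:periods}. A table of notation follows the references.

\subsection{Mapping classes and curves}

Curves are essential simple closed curves up to isotopy, and ``disjoint'' means having zero intersection number. Let $\ca C$ be the curve graph, with metric $d$, and fix a vertex $\alpha$.

\begin{enumerate}
\item[(M1)] The graph $\ca C$ is hyperbolic, and pseudo-Anosov elements act loxodromically \cite{MM}. The action of $\Mod(S)$ is acylindrical \cite{Bow}: for each $R$ there are $r,N$ so that, if $d(x,y)\ge r$, then at most $N$ elements move both $x$ and $y$ by at most $R$.
\item[(M2)] A finitely generated subgroup is convex cocompact if and only if its orbit map to $\ca C$ is a quasi-isometric embedding \cite{KL,Ham}. This holds if and only if it is purely pseudo-Anosov and undistorted in $\Mod(S)$ \cite{BBKL}.
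\item[(M3)] The group $\Mod(S)$ is virtually torsion free. No subgroup isomorphic to $\Z^2$ contains a pseudo-Anosov element. An infinite subgroup without pseudo-Anosov elements preserves a nonempty multicurve. See \cite{Iva}.
\item[(M4)] A mapping class that fixes every curve of a finite filling family has finite order; see \cite{FMa}. For an increasing sequence of finite families of curves, the subsurfaces that they fill eventually stabilize, and hence so do the sets of curves disjoint from them.
\end{enumerate}

\subsection{Overlaps and polygons}

The first lemma is of a standard kind; compare \cite{AMST}. We need the bound to be independent of $f$, so we include the proof.

\begin{lem}[Bounded overlap]\label{lem:overlap}
Let $H,H'<\Mod(S)$ be convex cocompact. For each $R$ there is $B$ so that, for every $f\in\Mod(S)$ with $H\cap fH'f^{-1}=1$, the set of points of $H\alpha$ within distance $R$ of $fH'\alpha$ has diameter at most $B$.
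\end{lem}

\begin{proof}
Let $u_0,\dots,u_\ell$ be a word geodesic in $H$ such that $u_0\alpha$ and $u_\ell\alpha$ lie in this set. We bound $\ell$; all constants below are independent of $f$. By stability of quasigeodesics, there are a constant $R'$ and elements $u_i'\in H'$ with $d(u_i\alpha,fu_i'\alpha)\le R'$. Set $f_i=u_i^{-1}fu_i'$. These elements are distinct, since $f_i=f_j$ gives $u_ju_i^{-1}\in H\cap fH'f^{-1}$.

Let $r,N$ be the acylindricity constants for $2R'$. Choose $m$ so that every element of $H$ of length $m$ moves $\alpha$ by at least $r$. For $i\le\ell-m$, put $w=u_i^{-1}u_{i+m}$ and $w'=(u_i')^{-1}u'_{i+m}$. Then
\[d(\alpha,f_i\alpha)\le R'\quad\text{and}\quad d(w\alpha,f_iw'\alpha)\le R'.\]
In particular $d(\alpha,w'\alpha)\le d(\alpha,w\alpha)+2R'$, so $(w,w')$ belongs to a fixed finite set. If $i$ and $j$ give the same pair, then $f_if_j^{-1}$ moves both $\alpha$ and $w\alpha$ by at most $2R'$. Thus each pair occurs at most $N$ times, and $\ell$ is bounded.
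\end{proof}

The second lemma is modeled on Osin's estimate for isolated components of polygons in relatively hyperbolic groups \cite{Osin}.

\begin{lem}[Polygon inequality]\label{lem:polygon}
For a $\delta$-hyperbolic geodesic space there is a constant $R$, and for each $B$ a constant $C$, with the following property. Let $\sigma_i=[p_i,q_i]$, $i\in\Z/k$, be geodesic segments. Assume that for $i\ne j$ the part of $\sigma_i$ within distance $R$ of $\sigma_j$ has diameter at most $B$. Then
\[\sum_i d(p_i,q_i)\le\sum_i d(q_i,p_{i+1})+Ck.\]
\end{lem}

\begin{proof}
Set $h_i(x)=d(x,p_i)-d(x,q_i)$. There is $\theta=\theta(\delta,B)$ so that, for $i\ne j$ and every point $x$,
\begin{align}
|h_i(p_j)-h_i(q_j)|&\le\theta,\label{eq:proj}\\
\min\big\{|h_i(x)-h_i(p_j)|,\ |h_j(x)-h_j(p_i)|\big\}&\le\theta.\label{eq:behrstock}
\end{align}
(The second is the familiar inequality of Behrstock type.) Indeed, in a tree $h_i/2$ is the arclength coordinate of the nearest-point projection to $\sigma_i$. The projection of $\sigma_j$ to $\sigma_i$ is either $\sigma_i\cap\sigma_j$ or a point. If $x$ projects to $\sigma_i$ outside this set, then its projection to $\sigma_j$ lies in the projection of $\sigma_i$. So both inequalities hold in a tree with $\theta=2B$. The general case follows by approximating $\sigma_i\cup\sigma_j\cup\{x\}$ by a tree \cite[Ch.\ 2]{GH}, with $R$ larger than the additive error of the approximation.

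Put $C=3\theta+2\delta$ and induct on $k$. The case $k=1$ is trivial. For $k\ge2$ it suffices to find $i$ with
\begin{equation}\label{eq:delete}
d(q_{i-1},p_{i+1})+d(p_i,q_i)\le d(q_{i-1},p_i)+d(q_i,p_{i+1})+C,
\end{equation}
for then we delete $\sigma_i$ and use the inductive hypothesis.

Suppose that \eqref{eq:delete} fails for every $i$. By the four-point condition, its left side is then at most $d(q_{i-1},q_i)+d(p_i,p_{i+1})+2\delta$. Rearranging gives $h_i(p_{i+1})-h_i(q_{i-1})>3\theta$, so by \eqref{eq:proj}
\begin{equation}\label{eq:far}
h_i(p_{i+1})-h_i(p_{i-1})>2\theta\quad\text{for all }i.
\end{equation}
We claim that $|h_i(p_1)-h_i(p_{i-1})|\le\theta$ for $2\le i\le k$. This is clear for $i=2$. If it holds for some $i<k$, then $|h_i(p_1)-h_i(p_{i+1})|>\theta$ by \eqref{eq:far}, and \eqref{eq:behrstock} gives the claim for $i+1$. Since $p_{k+1}=p_1$, the case $i=k$ contradicts \eqref{eq:far}.
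\end{proof}

\subsection{Period matrices in genus 2}\label{sec:periods}

Let $\Sym(\R)$ be the space of real symmetric $2\times2$ matrices, and $\Sym(\Z)$ its integer lattice. We write $A\le B$ if $B-A$ is positive semidefinite. Siegel space is
\[\sieg=\{\tau=X+iY: X,Y\in\Sym(\R),\ Y\text{ positive definite}\}.\]
The group $\Sp_4(\R)$ acts on $\sieg$ by fractional linear maps, preserving a complete Riemannian metric.

Choose a symplectic basis $a_1,a_2,b_1,b_2$ of $H_1(S;\Z)$ with $a_1,a_2\in L$. The $b$-periods of the holomorphic 1-forms dual to $a_1,a_2$ define the period map $\Pi:\Teich(S)\to\sieg$. It is equivariant for the surjection $\Mod(S)\to\Sp_4(\Z)$, whose kernel is the Torelli group $\ca I$. The image of $\ca L$ is a subgroup $P\cong\Sym(\Z)\rtimes\GL_2(\Z)$, acting by
\begin{equation}\label{eq:affine}
\tau\mapsto A\tau A^{T}+B,\qquad A\in\GL_2(\Z),\ B\in\Sym(\Z).
\end{equation}
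In particular $\det Y$ is $P$-invariant.

By a \emph{divisor} we mean an $\Sp_4(\Z)$-translate of $\{\tau_{12}=0\}$. Let $\ca D$ be the union of the divisors.

\begin{enumerate}
\item[(P1)] The divisors are pairwise disjoint and form a locally finite family. The period map is a covering $\Teich(S)\to\sieg\setminus\ca D$ with deck group $\ca I$. See \cite{Mess}.
\item[(P2)] (Humbert) The divisors are the zero sets in $\sieg$ of the polynomials
\begin{equation}\label{eq:humbert}
c_1\tau_{11}+c_2\tau_{12}+c_3\tau_{22}-c_4\det\tau+c_5,\qquad c_i\in\Z,\quad c_2^2-4c_1c_3-4c_4c_5=1.
\end{equation}
See \cite{BW} or \cite[Ch.\ IX]{vdG}.
\end{enumerate}

The polynomial \eqref{eq:humbert} is irreducible, so the divisor determines it up to sign. We call $|c_4|$ the \emph{degree} of the divisor.

Finally, for $\tau=X+iY\in\sieg$ set
\[\wh Y=\frac{Y}{\sqrt{\det Y}},\qquad z=z(Y)=\frac{Y_{12}+i\sqrt{\det Y}}{Y_{22}}.\]
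The point $z$ lies in the upper half-plane, where $P$ acts through the usual action of $\GL_2(\Z)$. We have $\wh Y_{11}=|z|^2/\im z$ and $\wh Y_{22}=1/\im z$.

\section{A criterion for convex cocompactness}\label{sec:criterion}

Here we prove Theorem \ref{thm:criterion}. Let $G$, $T$, $\Phi$ and $K$ be as in that theorem and Definition \ref{def:admissible}. Write $|g|$ for word length in $\Mod(S)$ and $|g|_G$ for word length in $G$. By (M2), it suffices to bound $|g|_G$ by a linear function of $|g|$.

A nontrivial element of $G$ preserves no multicurve, so $G$ acts freely on the unoriented edges of $T$. Put $v=\Phi(1)$. Let $T_G$ be the union of the $G$-translates of the segments $[v,av]$, with $a$ in a finite generating set of $G$. This is a subtree with finite quotient. By Bass--Serre theory,
\begin{equation}\label{eq:freeproduct}
G\text{ is a free product of a free group and finitely many stabilizers }G_u,
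\end{equation}
with one $u$ from each orbit of vertices of $T_G$. Each $G_u$ is a retract of $G$, hence finitely generated, hence convex cocompact by hypothesis.

\subsection{Step 1: distance in the tree}

\begin{lem}\label{lem:small}
There is an upper bound $\ell_0$ on the length of a small segment of $T_G$.
\end{lem}

\begin{proof}
Let $e$ be an edge of $T_G$ with endpoint $u$. The edges of $T_G$ at $u$ form finitely many $G_u$-orbits. If $e'$ is one of them and $e\cup e'$ is small, then $c(e')$ lies within distance 2 of $c(e)$ in $\ca C$. Since $G_u$ is convex cocompact, there are only finitely many such $e'$. By induction, for each $m$ there are finitely many $G$-orbits of small oriented segments of length $m$ in $T_G$.

Suppose that these finite sets are all nonempty. Their inverse limit under truncation is then a nonempty compact metrizable space. Its points are the $G$-orbits of geodesic rays in $T_G$ whose initial segments are all small. Deleting the first edge is a continuous self-map of this space, and by Birkhoff's recurrence theorem it has a recurrent point. So there is such a ray $e_1,e_2,\dots$ with the following property: for each $m$ there are $j\ge1$ and $g\in G$ with $ge_i=e_{i+j}$ for $1\le i\le m$. Note that $g\ne1$.

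Let $A_m$ be the set of curves disjoint from $c(e_1),\dots,c(e_m)$. It is nonempty and bounded in $\ca C$. By (M4) we can choose $m$ so that the curves in $A_m$ are disjoint from every $c(e_i)$. For the corresponding $g$, the set $gA_m$ consists of all curves disjoint from $c(e_{j+1}),\dots,c(e_{j+m})$, so it contains $A_m$. Thus $g^{-1}A_m\subset A_m$. This contradicts (M1), because $g$ is pseudo-Anosov.
\end{proof}

Given $g\in G$, apply $\Phi$ to a geodesic from $1$ to $g$ in the Cayley graph of $\Mod(S)$. We find that the edges of $[v,gv]$ are covered by at most $K|g|$ small subtrees. Since $[v,gv]\subset T_G$, each of these contains at most $\ell_0$ of its edges. Therefore
\begin{equation}\label{eq:treedistance}
d_T(v,gv)\le K\ell_0|g|.
\end{equation}

\subsection{Step 2: distance in the vertex groups}

Choose a finite set $\ca U\ni v$ of orbit representatives for the vertices of $T_G$. Choose a finite set $\ca E$ of orbit representatives for its oriented edges, each starting in $\ca U$. For $e\in\ca E$ choose $a_e\in G$ so that $e$ ends in $a_e\ca U$.

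Let $v=v_0,\dots,v_k=gv$ be the vertices of $[v,gv]$. We define $g_i\in G$ and $u_i\in\ca U$ with $v_i=g_iu_i$, starting from $g_0=1$. For $i<k$, the edge from $v_i$ to $v_{i+1}$ is $g_ih_ie$ for some $h_i\in G_{u_i}$ and $e\in\ca E$, and we set $g_{i+1}=g_ih_ia_e$. At the end $u_k=v$ and $g=g_kh_k$ with $h_k\in G_v$. The orbit maps $G_u\to\ca C$ are quasi-isometric embeddings, so
\begin{equation}\label{eq:syllables}
|g|_G\le C_1\Big(k+1+\sum_{i=0}^k d(\alpha,h_i\alpha)\Big).
\end{equation}
Here and below the constants do not depend on $g$.

Put $p_i=g_i\alpha$ and $q_i=g_ih_i\alpha$. A geodesic $[p_i,q_i]$ stays within bounded distance of $g_iG_{u_i}\alpha$. For $i\ne j$, the groups $g_iG_{u_i}g_i^{-1}$ and $g_jG_{u_j}g_j^{-1}$ are the stabilizers of distinct vertices, so they intersect trivially. By Lemma \ref{lem:overlap}, the segments $[p_i,q_i]$ satisfy the hypothesis of Lemma \ref{lem:polygon} with a uniform $B$. The distances $d(q_i,p_{i+1})$ are bounded for $i<k$, and $d(q_k,p_0)=d(g\alpha,\alpha)$ is at most a constant times $|g|$. Hence
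\[\sum_{i=0}^k d(\alpha,h_i\alpha)\le C_2\,(|g|+k+1).\]
With \eqref{eq:treedistance} and \eqref{eq:syllables}, this shows that $G$ is undistorted, and proves Theorem \ref{thm:criterion}. \qed

\section{Trees for the Lagrangian mapping class group}

From now on $S$ has genus 2. This section proves Theorem \ref{thm:trees}.

\paragraph{Overview of the proof.} We describe the divisors in \S\ref{sec:divisors}, and we define depth and prove part (i) in \S\ref{sec:exhaustion}. The tree is built in \S\ref{sec:tree}. We find small subtrees in \S\ref{sec:cusp} and use them to verify admissibility in \S\ref{sec:admissible}.

\subsection{Divisors and walls}\label{sec:divisors}

By the \emph{slice} of a subset of $\sieg$ over $Y$ we mean the set of $X\in\Sym(\R)$ for which $X+iY$ belongs to it.

\paragraph{Degree zero.} An integral binary quadratic form of discriminant 1 is equivalent to $xy$. It follows that the divisors of degree 0 are the $P$-translates of $\{\tau_{12}=0\}$. The slice of such a divisor is an affine plane if
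\[c_1|z|^2+c_2\re z+c_3=0,\]
and is empty otherwise. This equation defines an edge of the Farey tessellation. The edge reaches $\{\im z>1\}$ only if $c_1=0$, in which case it is a vertical line.

\paragraph{Positive degree.} Put $r_n=1/(4n^2)$ for $n\ge1$, and $r_0=\infty$. For a divisor $D$ of degree $n\ge1$, the polynomial \eqref{eq:humbert} equals $-c_4f_D$, where
\[f_D(\tau)=\det(\tau-\tau_D)+r_n,\qquad
\tau_D=\frac1{c_4}\begin{pmatrix}c_3&-c_2/2\\-c_2/2&c_1\end{pmatrix}\in\frac1{2n}\Sym(\Z).\]
We call $\tau_D$ the \emph{center} of $D$. For $p\in P$ we have $f_D(p^{-1}\tau)=\det(\tau-p\tau_D)+r_n$. So $pD$ also has degree $n$, and $f_{pD}\circ p=f_D$. Define the \emph{wall} and the \emph{closed wall} of $D$ by
\[W_D=f_D^{-1}\big((0,\infty)\big),\qquad \ov W_D=f_D^{-1}\big([0,\infty)\big).\]
The map $f_D:\sieg\to\mathbb C$ is a submersion, so $\ov W_D$ is a two-sided real hypersurface with boundary $D$.

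The determinant is a quadratic form of signature $(1,2)$ on $\Sym(\R)$; write $\langle\cdot,\cdot\rangle$ for its bilinear form. For $Y$ positive definite, $-\det$ is a Euclidean form on the plane $Y^\perp$. Since
\[f_D(X+iY)=\det(X-\tau_D)-\det Y+r_n+2i\langle X-\tau_D,Y\rangle,\]
the closed wall is given by
\begin{equation}\label{eq:disk}
X-\tau_D\in Y^\perp,\qquad -\det(X-\tau_D)\le r_n-\det Y.
\end{equation}
Its slice is empty when $\det Y>r_n$. Otherwise it is a round disk of radius $\sqrt{r_n-\det Y}$, possibly a point, and the slice of $D$ is the boundary circle. In particular $W_D$ is a bundle of open disks over $\{Y:\det Y<r_n\}$, so it is contractible.

On $\ov W_D$, the matrix $\wh Y^{-1}(X-\tau_D)$ has trace 0 and determinant in $[-\frac14,0]$. Therefore
\begin{equation}\label{eq:wallbound}
-\tfrac12\wh Y\le X-\tau_D\le\tfrac12\wh Y\quad\text{and}\quad Y\le\tfrac12\wh Y\qquad\text{on }\ov W_D.
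\end{equation}
Since the centers of degree $n$ lie in a lattice, the closed walls of degree $n$ form a locally finite family.

\begin{lem}[Disjointness]\label{lem:disjoint}
Let $D$ be a divisor of degree $n\ge1$, and let $D'\ne D$ be a divisor of degree at most $n$. Then $\ov W_D\cap D'=\varnothing$. If $D'$ has degree $n$, then $\ov W_D\cap\ov W_{D'}=\varnothing$.
\end{lem}

\begin{proof}
Let $\Delta$ be a nonempty slice of $\ov W_D$. The corresponding slice of $D'$ is empty, or a plane, or a round circle that lies in a plane parallel to $\Delta$ and has radius at least that of $\Delta$. If such a plane or circle meets $\Delta$, then it meets the boundary of $\Delta$. Likewise, if two congruent disks in parallel planes meet, then their boundaries meet. In each case we would get a point of $D\cap D'$, contrary to (P1).
\end{proof}

\subsection{Subgroups of depth $n$}\label{sec:exhaustion}

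For $n\ge0$, let $\ca D_n$ be the union of the divisors of degree at most $n$, and set
\[M_n=\sieg\setminus\ca D_n,\qquad U_n=\{\tau\in M_n:\det Y>r_{n+1}\}.\]
Both sets are open and $P$-invariant, and $M_n$ is connected. By \eqref{eq:disk}, no divisor of degree $>n$ meets $U_n$. Thus $U_0\subset U_1\subset\cdots$ is an exhaustion of $\sieg\setminus\ca D$.

\begin{defn}
A subgroup has \emph{depth $n$} if it is the stabilizer in $\ca L$ of a component of $\Pi^{-1}(U_n)$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:trees}(i)]
Given a finitely generated $G<\ca L$, join a point of $\Teich(S)$ by paths to its images under the generators. The union of these paths is compact and connected, so it lies in one component of $\Pi^{-1}(U_n)$ for large $n$. Every generator preserves this component.
\end{proof}

\begin{lem}[Flowing into $U_n$]\label{lem:flow}
Let $n\ge0$, and let $F$ be the union of the closed walls of degree $n+1$. The inclusions $U_n\to M_n$ and $U_n\to M_n\setminus F$ are homotopy equivalences.
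\end{lem}

\begin{proof}
On $\{\det Y<r_n\}$ we construct a smooth vector field $(\dot X,\dot Y)=(\xi(\tau),Y)$ that is invariant under translation by $\Sym(\Z)$, is tangent to $\ca D_n$, and has $\xi=0$ on $F$. The sets $F$ and $\ca D_n$ are closed, and they are disjoint by Lemma \ref{lem:disjoint}. Near a point of a divisor $D$ of degree $m$ with $1\le m\le n$, take
\[\xi=-\frac{\det Y}{r_m-\det Y}\,(X-\tau_D).\]
This is tangent to $D$: it preserves the condition $X-\tau_D\in Y^\perp$, and on $D$ both $-\det(X-\tau_D)$ and $r_m-\det Y$ have derivative $-2\det Y$. Near every other point take $\xi=0$. The requirements on $\xi$ are convex, so a partition of unity on the quotient by $\Sym(\Z)$ gives the field.

Multiply the field by a smooth function of $\det Y$ with values in $[0,1]$ that equals 1 on a neighborhood of $(0,r_{n+1}]$ and vanishes beyond some value less than $r_n$. Extend it by zero to $\sieg$. Its flow is complete, because the equation for $Y$ is complete and $\Sym(\R)/\Sym(\Z)$ is compact. The flow preserves $\ca D_n$, and hence $M_n$.

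If $X+iY\in F$, then $X+ie^{-t}Y\in F$ for all $t\ge0$ by \eqref{eq:disk}, and this curve is the backward trajectory. So $M_n\setminus F$ is forward invariant. The set $U_n$ is forward invariant as well, and every compact subset of $M_n$ eventually flows into it. Hence both inclusions are weak homotopy equivalences of manifolds.
\end{proof}

For the rest of this section, fix $n\ge0$, a component $\Omega$ of $\Pi^{-1}(U_n)$, and its stabilizer $\Lambda<\ca L$. Let $\wt M\to M_n$ be the universal cover. Since $\Teich(S)$ is simply connected, $\Pi$ lifts to a map
\[\iota:\Teich(S)\to\wt M.\]
For $g\in\ca L$, the homeomorphism of $M_n$ induced by $g$ has a unique lift $\wt g$ with $\wt g\circ\iota=\iota\circ g$. This defines an action of $\ca L$ on $\wt M$ for which $\iota$ is equivariant.

\begin{lem}\label{lem:deck}
The map $\iota$ takes $\Omega$ homeomorphically onto the preimage of $U_n$ in $\wt M$. The homomorphism $\Lambda\to P$ is onto, and its kernel maps isomorphically to the deck group of $\wt M$.
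\end{lem}

\begin{proof}
By Lemma \ref{lem:flow}, the preimage $\wt U$ of $U_n$ is connected and simply connected. The map $\Omega\to\wt U$ is a map of connected covering spaces of $U_n$, so it is a homeomorphism. It identifies the deck group $\Lambda\cap\ca I$ of $\Omega\to U_n$ with that of $\wt U\to U_n$, which is the deck group of $\wt M$. Finally, $U_n$ is connected, so $\ca I$ permutes the components of $\Pi^{-1}(U_n)$ transitively. Hence $\ca L=\ca I\Lambda$.
\end{proof}

\begin{rmk}\label{rmk:infinite}
Divisors $D$ of degree $n+1$ exist by (P2). A small loop around $D$ is trivial in $M_n$. It is nontrivial in $\sieg\setminus\ca D$, because $f_D$ winds once along it. So $\ca I$ does not act faithfully on $\wt M$, and $\Lambda\ne\ca L$ by Lemma \ref{lem:deck}. By Theorem \ref{thm:trees}(i), the group $\ca L$ is not finitely generated.
\end{rmk}

\subsection{The tree and its stabilizers}\label{sec:tree}

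If $n\ge1$, the \emph{walls of $M_n$} are the sets $W_D$ with $D$ of degree $n$. The \emph{walls of $M_0$} are the $P$-translates of $\{Y_{12}=0,\ 0<X_{12}<1\}$. Equivalently, they are the components of the set of $\tau\in M_0$ for which $z$ lies on a Farey edge.

In both cases the walls form a $P$-invariant, locally finite family of disjoint, contractible, two-sided hypersurfaces that are closed subsets of $M_n$. For $n\ge1$ this uses Lemma \ref{lem:disjoint}. Let $T$ be the graph dual to their lifts. Its edges are the lifted walls, and its vertices are the \emph{chambers}, meaning the components of the complement of the lifted walls in $\wt M$. As $\wt M$ is simply connected, $T$ is a tree. By Lemma \ref{lem:deck}, the stabilizer $\Lambda_e$ of an edge maps isomorphically to the stabilizer in $P$ of the corresponding wall.

We will use the matrices
\[E=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad N_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.\]
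Note that $N_sEN_s^T=E$, and that $Y\mapsto N_sYN_s^T$ changes $z$ to $z+s$. For a divisor $D$ of degree $n\ge1$, the flow
\begin{equation}\label{eq:unipotent}
u^D_t(\tau)=\tau_D+N_{2nt}(\tau-\tau_D)N_{2nt}^T
\end{equation}
preserves $f_D$ and $\im z$, and commutes with translation by $\R E$. Since $2n\tau_D$ is integral, $u_1^D$ has the form \eqref{eq:affine}. So it is induced by an element of $P$ of infinite order.

\begin{prop}[Stabilizers]\label{prop:stabilizers}
The stabilizer in $\Lambda$ of a vertex of $T$ is virtually $\Z^3$ if $n=0$, and lies in a subgroup of depth $n-1$ if $n\ge1$. The stabilizer of an edge preserves a nonempty multicurve.
\end{prop}

\begin{proof}
Suppose that $n=0$. Each complementary component of the walls in $M_0$ is the set where $z$ lies in an open Farey triangle. It is contractible, so the stabilizer of a chamber in $\Lambda$ is isomorphic to the stabilizer of its image in $P$. Farey triangles and edges have finite stabilizers in $\GL_2(\Z)$. Hence vertex stabilizers are virtually $\Z^3$ and edge stabilizers are virtually $\Z^2$. The latter preserve multicurves by (M3).

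Suppose that $n\ge1$. The complement of the walls in $M_n$ equals the complement in $M_{n-1}$ of the closed walls of degree $n$. By Lemma \ref{lem:flow}, applied to $n-1$, each chamber contains exactly one component of the preimage of $U_{n-1}$. By Lemma \ref{lem:deck}, this component is $\iota(\Omega')$ for a unique component $\Omega'\subset\Omega$ of $\Pi^{-1}(U_{n-1})$. The stabilizer of the chamber in $\Lambda$ preserves $\Omega'$.

Now let $e$ be a lift of $W_D$. Consider a loop that starts in $W_D$, runs inside $W_D$ to a point near $D$, circles $D$ once positively, and returns the same way. Lifting it from a point of $e$ gives a deck transformation, that is, an element $\mu\in\Lambda\cap\ca I$. Since $W_D$ is simply connected and $D$ is connected, $\mu$ depends only on $e$. The action of $P$ is holomorphic, so it preserves the positive direction, and $\Lambda_e$ commutes with $\mu$. The function $f_D$ has no zeros on $M_n$ and winds once along the loop, so $\mu$ has infinite order. As $\Lambda_e$ injects into $P$, every $g\in\Lambda_e$ of infinite order has $\langle g,\mu\rangle\cong\Z^2$. Thus $\Lambda_e$ has no pseudo-Anosov element. It is infinite by \eqref{eq:unipotent}, so it preserves a multicurve by (M3).
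\end{proof}

Choose such a multicurve $c(e)$ for one edge in each $\Lambda$-orbit, and extend equivariantly.

\subsection{Walls near the cusp}\label{sec:cusp}

The lifted walls that meet a path in $\wt M$ are the edges of a subtree of $T$, since an edge lying between two others separates the corresponding walls.

\begin{lem}[A source of small subtrees]\label{lem:source}
Let $u_t$ be a flow on $\sieg$ such that $u_1$ is induced by an element of $P$ of infinite order. Suppose that $u_t$ preserves a subset $\Theta\subset M_n$ and every wall of $M_n$ that meets $\Theta$. If a path in $\wt M$ projects into $\Theta$, then the lifted walls that it meets form a small subtree.
\end{lem}

\begin{proof}
Let $\wt\gamma$ be the path and $\gamma$ its projection. The homotopy $u_t\circ\gamma$, $0\le t\le1$, stays in $M_n$. Lift it, starting from $\wt\gamma$. By Lemma \ref{lem:deck} the lift ends at $g\wt\gamma$ for some $g\in\Lambda$ that maps to the given element of $P$. A point of $\wt\gamma$ on a lifted wall $e$ stays on $e$ throughout the homotopy. So $g$ preserves $e$, and hence $c(e)$. Since $g$ has infinite order, these multicurves do not fill $S$, by (M4).
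\end{proof}

Define the cusp region
\[\ca B=\{\tau\in\sieg:\im z>n^2+1\}.\]
If $n=0$, the divisors of degree 0 and the walls that meet $\ca B$ lie over vertical Farey edges, and their equations do not involve $\tau_{11}$. So Lemma \ref{lem:source} applies to $\Theta=\ca B\cap M_0$, with $u_t(\tau)=\tau+tE$.

If $n\ge1$ and $D$ has degree $n$, we use the \emph{tube}
\[\Theta_D=\ca B\cap(W_D+\R E).\]
It depends only on the class of $\tau_D$ modulo $\R E$. Put $\zeta=(\tau-\tau_D)_{22}$, so that $\im\zeta>0$ and
\begin{equation}\label{eq:shift}
f_D(\tau+xE)=f_D(\tau)+x\zeta\qquad(x\in\R).
\end{equation}
There is a unique $x$ for which this number is real, and its value is then $\im(\zeta\ov{f_D(\tau)})/\im\zeta$. So $W_D+\R E$ is defined by the real cubic inequality $\im(\zeta\ov{f_D(\tau)})>0$.

\begin{lem}[Tubes]\label{lem:tube}
Let $D$ have degree $n\ge1$. Then $\Theta_D\subset M_n$, and every wall of $M_n$ that meets $\Theta_D$ is a translate of $W_D$ by a real multiple of $E$. Consequently Lemma \ref{lem:source} applies to $\Theta_D$, with the flow \eqref{eq:unipotent}.
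\end{lem}

\begin{proof}
Let $\tau=\sigma+xE\in\Theta_D$, with $\sigma\in W_D$. Let $D'$ be a divisor of degree $m\le n$. Suppose that either $\tau\in D'$, or $m=n$ and $\tau\in W_{D'}$.

If $m=0$, then $D'$ meets $\ca B$, so it is invariant under translation by $\R E$. Then $\sigma\in W_D\cap D'$, contradicting Lemma \ref{lem:disjoint}. So $m\ge1$.

Apply \eqref{eq:wallbound} to $\sigma\in\ov W_D$ and to $\tau\in\ov W_{D'}$. It shows that the $(2,2)$-entries of $\tau_D$ and $\tau_{D'}$ differ by at most $\wh Y_{22}=1/\im z<1/n^2$. These entries are fractions with denominators $n$ and $m$, so they are equal. Write
\[\tau_D-\tau_{D'}=\begin{pmatrix}a&b\\b&0\end{pmatrix}.\]

Suppose that $b\ne0$, so $D'\ne D$. The point $\tau_s=\tau_{D'}+N_s(\tau-\tau_{D'})N_s^T$ of $\sieg$ satisfies $f_{D'}(\tau_s)=f_{D'}(\tau)$ and
\[\tau_s-\tau_D=N_s(\sigma-\tau_D)N_s^T+(x+2sb)E.\]
For $s=-x/(2b)$ we get $f_D(\tau_s)=f_D(\sigma)>0$. So $\tau_s$ lies in $W_D\cap D'$ or in $W_D\cap W_{D'}$, respectively. This again contradicts Lemma \ref{lem:disjoint}.

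Therefore $b=0$ and $\tau_{D'}=\tau_D-aE$. By \eqref{eq:shift},
\[f_{D'}(\tau)=f_D(\sigma)+(r_m-r_n)+(x+a)\zeta.\]
If this number is real, then $x+a=0$, and it is positive. Hence $\tau\notin D'$, which proves that $\Theta_D\subset M_n$. In the remaining case $m=n$, and $W_{D'}=W_D-aE$.
\end{proof}

\subsection{Admissibility}\label{sec:admissible}

Choose $o\in\Teich(S)$ so that the $\Sp_4(\Z)$-orbit of $\Pi(o)$ misses the walls of $M_n$. This excludes only countably many hypersurfaces. For $f\in\Mod(S)$, define
\[\Phi(f)=\text{the chamber containing }\iota(f\cdot o).\]
This map is $\Lambda$-equivariant. Together with Proposition \ref{prop:stabilizers}, the next result proves Theorem \ref{thm:trees}(ii).

\begin{prop}
The tree $T$, with the multicurves $c(e)$ and the map $\Phi$, is admissible.
\end{prop}

\begin{proof}
For each $s\in\Sigma$, choose a path $\beta_s$ from $o$ to $s\cdot o$ whose image under $\Pi$ is piecewise linear. This is possible by (P1). Given $f\in\Mod(S)$, let $\wt\gamma=\iota(f\cdot\beta_s)$, and let $\gamma=\Pi(f\cdot\beta_s)$ be its projection to $M_n$. Every edge of $[\Phi(f),\Phi(fs)]$ is a lifted wall that meets $\wt\gamma$. So it is enough to cover the lifted walls that meet $\wt\gamma$ by a bounded number of small subtrees. Throughout the proof, bounds and constants are independent of $f$ and $s$.

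\paragraph{Two uniform properties.} The path $\gamma$ is the image of one of finitely many polygonal paths under a fractional linear map. So it has boundedly many pieces, on each of which its coordinates are rational functions of the parameter, of bounded degree. This gives the first property.
\begin{itemize}
\item[$(*)$] If $A\subset\sieg$ is defined by at most two real polynomial equations or inequalities of degree at most 3, then $\gamma^{-1}(A)$ has boundedly many components.
\end{itemize}

Next, $\gamma$ has bounded diameter in the invariant metric. Hence there is $C\ge1$ so that any two points $X+iY$ and $X'+iY'$ of $\gamma$ satisfy
\begin{equation}\label{eq:ball}
C^{-1}Y\le Y'\le CY,\qquad -CY\le X'-X\le CY.
\end{equation}
Indeed, the maps \eqref{eq:affine} with real coefficients act transitively and isometrically on $\sieg$, and they preserve these inequalities. So we may take $X+iY=iI$, where the claim follows from compactness of closed balls. By \eqref{eq:ball}, both $\wh Y$ and $\im z$ vary by a factor of at most $C^2$ along $\gamma$.

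\paragraph{Normalization.} From here on, $X+iY$ denotes the initial point of $\gamma$, and $\eta=\im z(Y)$. Since $\Lambda\to P$ is onto, we may multiply $f$ on the left by an element of $\Lambda$ and assume that $|\re z(Y)|\le\frac12$ and $\eta\ge\frac{\sqrt3}2$. Then $\wh Y_{11}\le2\eta$ and $\wh Y_{22}=1/\eta$. Call $\gamma$ \emph{high} if $\eta>C^2(n^2+1)$, and \emph{low} otherwise. A high path lies in $\ca B$. Along a low path, $z$ stays in a fixed compact subset of the upper half-plane.

\paragraph{Case 1: $n=0$.} If $\gamma$ is high, then the walls met by $\wt\gamma$ form one small subtree, by Lemma \ref{lem:source} with $\Theta=\ca B\cap M_0$. If $\gamma$ is low, then $z$ meets boundedly many Farey edges. By $(*)$, the set of times at which $z$ lies on one of them has boundedly many components. On each component $\wt\gamma$ stays in one lifted wall. So $\wt\gamma$ meets boundedly many lifted walls, and each single edge is small.

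\paragraph{Case 2: $n\ge1$.} Suppose that $\gamma$ meets a wall $W_D$ of $M_n$ at $X'+iY'$. By \eqref{eq:wallbound} and \eqref{eq:ball}, the matrix $\tau_D-X'$ lies between $\pm\frac12\wh{Y'}$, and $X'-X$ lies between $\pm\frac C2\wh{Y'}$. Since $\wh{Y'}\le C^2\wh Y$, we obtain
\[-C^3\wh Y\le\tau_D-X\le C^3\wh Y.\]
So the $(i,j)$-entry of $\tau_D-X$ has absolute value at most $C^3(\wh Y_{ii}\wh Y_{jj})^{1/2}$. In particular,
\begin{equation}\label{eq:centers}
|(\tau_D-X)_{11}|\le2C^3\eta,\qquad|(\tau_D-X)_{12}|\le2C^3,\qquad|(\tau_D-X)_{22}|\le2C^3.
\end{equation}
Recall that $\tau_D\in\frac1{2n}\Sym(\Z)$.

If $\gamma$ is low, then \eqref{eq:centers} leaves boundedly many possibilities for $D$. By $(*)$, each set $\gamma^{-1}(W_D)$ has boundedly many components. So $\wt\gamma$ meets boundedly many lifted walls.

If $\gamma$ is high, then \eqref{eq:centers} leaves boundedly many possibilities for $\tau_D$ modulo $\R E$. Thus all points where $\gamma$ meets a wall lie in a bounded number of tubes $\Theta_D$. Since $\gamma$ lies in $\ca B$, we have $\gamma^{-1}(\Theta_D)=\gamma^{-1}(W_D+\R E)$, which by $(*)$ is a union of boundedly many intervals. The lifted walls met during any one of these intervals form a small subtree, by Lemmas \ref{lem:source} and \ref{lem:tube}.
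\end{proof}

\section{Purely pseudo-Anosov subgroups of $\ca L$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After conjugating, we may assume that $G<\ca L$. Both conclusions pass from a finite-index subgroup to the whole group, so by (M3) we may also assume that $G$ is torsion free. By Theorem \ref{thm:trees}(i), it suffices to prove the following statement for every $n\ge0$.
\begin{quote}
A finitely generated, torsion-free, purely pseudo-Anosov group that lies in a subgroup of depth $n$ is free and convex cocompact.
\end{quote}
We induct on $n$. Let $G$ be such a group, and let $T$ be the admissible tree from Theorem \ref{thm:trees}(ii). Consider a finitely generated subgroup $H<G$ that fixes a vertex. If $n=0$, then $H$ lies in a group that is virtually $\Z^3$. Such a group has no pseudo-Anosov elements by (M3), so $H$ is trivial. If $n\ge1$, then $H$ lies in a subgroup of depth $n-1$, and the inductive hypothesis applies. In both cases $H$ is free and convex cocompact. Therefore $G$ is convex cocompact by Theorem \ref{thm:criterion}, and free by \eqref{eq:freeproduct}.
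\end{proof}

\section*{Notation guide}

\begin{tabular}{ll}
$\ca L,\ \ca I$ & the stabilizer of the Lagrangian $L$, and the Torelli group\\
$P$ & the image of $\ca L$ in $\Sp_4(\Z)$\\
$\ca C$ & the curve graph of $S$\\
$\sieg,\ \Pi$ & Siegel space and the period map\\
$\wh Y,\ z$ & $Y$ scaled to determinant 1, and its point in the upper half-plane\\
$\ca D,\ \ca D_n$ & the union of all divisors, and of those of degree at most $n$\\
$r_n$ & $1/(4n^2)$, the maximum of $\det Y$ on a divisor of degree $n$\\
$\tau_D,\ f_D,\ W_D$ & the center, defining function and wall of a divisor $D$\\
$M_n,\ U_n$ & $\sieg\setminus\ca D_n$, and its part where $\det Y>r_{n+1}$\\
$\Omega,\ \Lambda$ & a component of $\Pi^{-1}(U_n)$, and its stabilizer in $\ca L$\\
$\ca B,\ \Theta_D$ & the cusp region, and the tube of $D$\\
$T,\ c(e),\ \Phi$ & an admissible tree, its multicurves, and its map from $\Mod(S)$
\end{tabular}

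\end{document}
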